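\documentclass[a4paper,british]{amsart}

\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{construction}[thm]{Construction}
\newtheorem{notation}[thm]{Notation}
\newtheorem{obs}[thm]{Observation}
\newtheorem{reminder}[thm]{Reminder}
\newtheorem{setting}[thm]{Setting}
\numberwithin{equation}{thm}
\setlist[enumerate]{label=\textup{(\roman*)}}
\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Hom}{Hom}
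\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}

\title{The Albanese of a $\cC$-pair by integration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$\cC$-pairs, Albanese variety, periods}
\subjclass[2020]{32C99, 32H99}

\begin{document}

\begin{abstract}
Kebekus and Rousseau proved that a compact K\"ahler $\cC$-pair has an Albanese
if and only if its augmented Albanese irregularity is finite.  This note gives a
short proof that integrates one-forms and then argues with affine maps between
vector spaces.  The proof shows that every Galois cover of maximal Albanese
irregularity computes the Albanese, and that the K\"ahler assumption can be
dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note revisits the existence problem for Albanese morphisms of $\cC$-pairs,
the geometric orbifolds of Campana \cite{Cam04}.  Our model is the following
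classical result.

\begin{thm}[The classical Albanese]
  Let $X$ be a compact K\"ahler manifold, let $V := H^0(X,\Omega^1_X)$ and let
  $\Lambda \subset V^*$ be the group of periods.  Then $V^*/\Lambda$ is a
  compact torus, and integration defines a morphism $X \to V^*/\Lambda$ that is
  universal among morphisms from $X$ to compact tori.
\end{thm}

Universality has a simple reason here.  On universal covering spaces, the
coordinates of any morphism to a torus are primitives of forms in $V$, and hence
affine functions on $V^*$.  We show that the same reason accounts for the
Albanese of a $\cC$-pair.

\subsection{Main result}

Kebekus and Rousseau \cite{KR2} define the Albanese of a $\cC$-pair $(X,D)$ as a
universal quasi-algebraic $\cC$-morphism to a finite quotient of a semitoric
variety.  They also attach a semitoric Albanese variety to each cover of $X$.
The supremum of the dimensions of these varieties is the augmented Albanese
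irregularity $q^+_{\Alb}(X,D)$.

\begin{thm}[Precise statement in Theorem~\ref{thm:exist} and
    Proposition~\ref{prop:nonexist}]\label{thm:main}
  A $\cC$-pair $(X,D)$ with $X$ compact has an Albanese if and only if
  $q^+_{\Alb}(X,D) < \infty$.
\end{thm}

For K\"ahler $X$, this is the main theorem of \cite{KR2}, stated there as
Theorem~10.2 and Proposition~10.5.  As in those statements, $X$ is normal and
the singularities of the pair are otherwise arbitrary.  We know of no proof in
the literature other than the original one.

\subsection{Outline and comparison with the original proof}

Our candidate for the Albanese is that of \cite{KR2}: the Albanese of a Galois
cover, divided by the Galois group.  The argument is shorter in three places.

\subsubsection{The Albanese of a cover}

In \cite[Sects.~3, 4 and 7]{KR2}, Hodge theory provides the logarithmic Albanese
of a resolution, which is then divided twice by suitable quasi-algebraic
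subgroups.  We integrate only those forms that are already known to come from
semitori.  Their periods are automatically discrete, and the maximum principle
shows that there are enough of them.  Hodge theory, the logarithmic Albanese and
the theory of quasi-algebraic subgroups and quotients are not needed.

\subsubsection{Morphisms of $\cC$-semitoric pairs}

We lift these morphisms to affine maps between vector spaces, where
\cite[Thm.~9.4]{KR2} lifts them to auxiliary isogenous semitori.  Any two lifts
then have the same domain and can be compared at once.  Uniqueness of
factorisations and non-existence of the Albanese each take a few lines.

\subsubsection{The universal property}

The proof in \cite[Sect.~10.3]{KR2} considers the system of all Galois covers,
maximises the irregularity, minimises a number of fibre components, and shows
that the quotients stabilise as varieties and as pairs.  We fix any one Galois
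cover of maximal irregularity.  The factorisation is then given by an affine
map, which descends by the one-line computation \eqref{eq:descent}.

\subsection{Sources}

No result of \cite{KR2} is used below.  We do borrow ideas from that paper:
besides the definitions and the candidate, these are the comparison of covers,
the lifting of morphisms by fibre products, the alignment of two lifts by a
group element, and the observation that adapted forms on covers of a semitoric
variety have constant coefficients.

Starting from a maximal morphism to a group is Serre's method \cite{Ser59}.  The
construction by periods is classical.  It was carried out by Blanchard
\cite{Bla56} for compact manifolds that need not be K\"ahler, and by Iitaka
\cite{Iit76} for open varieties; see also \cite[Sect.~4.5]{NW14}.  Albanese maps
attached to a given space of forms appear in \cite[Sect.~4.2]{Zuo99} and
\cite[Sect.~1.1]{CDY22}.

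Apart from textbook complex and toric geometry and resolution of singularities,
the proof quotes two results.  These are the existence of invariant smooth fans,
Fact~\ref{fact:fan}, and the basic test for $\cC$-morphisms,
Fact~\ref{fact:test}.  The original proof relies on both as well.

\section{Notation and standard facts}

\subsection{Global conventions}

Our terminology is that of \cite{KR1}.  Varieties are reduced and irreducible
complex spaces, and morphisms are holomorphic.  A $\cC$-pair $(X,D)$ consists of
a normal variety and a divisor $D = \sum (1-\frac{1}{m_i}) D_i$ with
multiplicities $m_i \in \bN^{\geq 2} \cup \{\infty\}$.  All other prime divisors
have multiplicity one.  The open part is $X^\circ := X \setminus \supp \lfloor D
\rfloor$, with the divisor $D^\circ := D|_{X^\circ}$.

A \emph{cover} is a finite surjective morphism of normal varieties.  Covers are
open, and every cover is dominated by a Galois cover.  Given a cover $\gamma : Y
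\to X$, we set $Y^\circ := \gamma^{-1}(X^\circ)$.  We use the same letter for a
morphism and for its restriction to the open parts.

\begin{notation}[Universal covering spaces]
  We write $\wt Y$ for the universal covering space of $Y^\circ$.  It is
  connected and normal, hence irreducible.  Given a morphism $\beta : Z^\circ
  \to Y^\circ$, the symbol $\wt\beta : \wt Z \to \wt Y$ denotes a lift.  If
  $\beta$ is a cover, then $\wt\beta$ is surjective, because $\wt Z$ maps onto a
  connected component of $Z^\circ \times_{Y^\circ} \wt Y$ and this component is
  finite and open over $\wt Y$.
\end{notation}

\begin{notation}[Non-degenerate morphisms]
  A morphism $\varphi$ to a complex vector space is \emph{non-degenerate} if its
  image lies in no affine hyperplane.  An affine map $L$ is then determined by
  $L \circ \varphi$.
\end{notation}

\subsection{Quasi-algebraic morphisms}

A morphism between the open parts of compact varieties is \emph{quasi-algebraic}
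if it extends meromorphically, that is, if the closure of its graph is analytic.
The first two items of the next lemma are also found in \cite[Lem.~2.4]{KR2}.

\begin{lem}[Two out of three]\label{lem:qa}
  Let $u : X^\circ \to Y^\circ$ and $v : Y^\circ \to Z^\circ$ be morphisms
  between open parts of compact varieties.
  \begin{enumerate}
    \item If $u$ and $v$ are quasi-algebraic, then so is $v \circ u$.
    \item\label{qa:down} If $u$ and $v \circ u$ are quasi-algebraic and $u$ is
    surjective, then $v$ is quasi-algebraic.
    \item\label{qa:up} If $v$ and $v \circ u$ are quasi-algebraic and $v$ has
    discrete fibres, then $u$ is quasi-algebraic.
  \end{enumerate}
\end{lem}
\begin{proof}
  Let $W$ be the graph of $(u, v \circ u)$.  In each case, the closures of the
  two given graphs cut out an analytic subset of $X \times Y \times Z$ that
  contains $W$.  Its intersection with $X^\circ \times Y^\circ \times Z^\circ$
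  has discrete fibres over $X^\circ$, hence dimension $\dim W$.  It follows that
  $\overline W$ is one of its irreducible components.  The closure of the third
  graph is a projection of $\overline W$, and is analytic by the proper mapping
  theorem.
\end{proof}

The same argument shows that a morphism $X^\circ \to Y^\circ \times Z^\circ$
with quasi-algebraic components is quasi-algebraic.

\subsection{Adapted differentials}

\begin{reminder}[{Adapted one-forms, \cite[Sects.~3 and 4]{KR1}}]
  Let $(X,D)$ be a $\cC$-pair and $\gamma : Y \to X$ a cover.  The adapted forms
  make up a coherent, reflexive subsheaf $\Omega^{[1]}_{(X,D,\gamma)}$ of the
  sheaf of reflexive one-forms with logarithmic poles along $Y \setminus
  Y^\circ$.  It is determined at the general points of the prime divisors of
  $Y$.  Near such a point, choose coordinates in which the divisor is $\{y_1 =
  0\}$ and $\gamma(y) = (y_1^e, y_2, \dots, y_n)$.  If the image of the divisor
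  has multiplicity $m$, the sheaf is generated there by
  \begin{equation}\label{eq:gens}
    y_1^{\lceil e/m \rceil} \frac{dy_1}{y_1},\ dy_2,\ \dots,\ dy_n,
    \qquad \text{where } e/\infty := 0.
  \end{equation}
\end{reminder}

\begin{obs}[Two properties of adapted forms]\label{obs:adapted}
  The following can be read off from \eqref{eq:gens}.
  \begin{enumerate}
    \item\label{ad:open} A reflexive logarithmic form is adapted on $Y$ once it
    is adapted on $Y^\circ$.
    \item\label{ad:pull} If $\beta : Z \to Y$ is a cover, then forms adapted for
    $\gamma$ pull back to forms adapted for $\gamma \circ \beta$.
  \end{enumerate}
\end{obs}

\section{Semitoric varieties and affine maps}

A \emph{semitoric variety} $A^\circ \subset A$ is given by an extension of
commutative complex Lie groups
\[
  1 \to (\bC^*)^r \to A^\circ \to T_A \to 1,
\]
with $T_A$ a compact torus, and by a smooth, complete toric variety $F \supset
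(\bC^*)^r$.  The space $A$ is the associated bundle $A^\circ \times^{(\bC^*)^r}
F$ over $T_A$, see \cite[Sect.~5.3]{NW14}.  We set $\Delta_A := A \setminus
A^\circ$.  The choice of origin in $A^\circ$ is immaterial, and morphisms need
not respect it.

\begin{notation}[Linear data of a semitoric variety]
  Write $A^\circ = \wt A/\Lambda_A$, where $\wt A$ is a vector space, and let
  $K_A \subseteq \wt A$ be the Lie algebra of $(\bC^*)^r$.  Let $V_A := \wt A^*$
  be the space of invariant one-forms and let $U_A := K_A^\perp \subseteq V_A$.
  The forms in $U_A$ come from $T_A$, so they are holomorphic on $A$.
\end{notation}

Toric charts show that a basis of $V_A$ is a frame for $\Omega^1_A(\log
\Delta_A)$.  In particular, $V_A$ is the space of all global logarithmic
one-forms.  A morphism $\ell : A^\circ \to B^\circ$ is called \emph{affine} if
$\wt\ell$ is an affine map, or equivalently if $\ell^* V_B \subseteq V_A$.

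\begin{fact}[{Invariant fans, \cite[Thm.~1]{CHS05}}]\label{fact:fan}
  A finite group of automorphisms of a lattice leaves some smooth, complete fan
  invariant.  \qed
\end{fact}

\begin{lem}[Quasi-algebraic and affine morphisms]\label{lem:affine}
  Let $A^\circ \subset A$ and $B^\circ \subset B$ be semitoric varieties.
  \begin{enumerate}
    \item\label{af:log} If $Y$ is normal and compact and $b : Y^\circ \to
    B^\circ$ is quasi-algebraic, then $b^* V_B$ consists of reflexive
    logarithmic forms.  In particular, quasi-algebraic morphisms $A^\circ \to
    B^\circ$ are affine.
    \item\label{af:qa} An affine morphism $\ell : A^\circ \to B^\circ$ whose
    linear part maps $K_A$ into $K_B$ is quasi-algebraic.
    \item\label{af:G} If a finite group $G$ acts on $A^\circ$ by affine
    morphisms whose linear parts preserve $K_A$, then $F$ can be chosen so that
    the action extends to $A$.
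  \end{enumerate}
\end{lem}
\begin{proof}
  For \ref{af:log}, note that $b$ extends to a morphism to $B$ outside a set of
  codimension two, and that the preimage of $\Delta_B$ avoids $Y^\circ$.

  In \ref{af:qa}, the morphism $\ell$ induces a morphism $\tau : T_A \to T_B$
  and satisfies $\ell(k \cdot x) = \chi_\ell(k) \cdot \ell(x)$ for a
  homomorphism $\chi_\ell : (\bC^*)^r \to (\bC^*)^{r'}$.  Such homomorphisms are
  monomial.  In local trivialisations over $T_A$ and $T_B$, we therefore have
  $\ell(t,k) = (\tau(t), s(t) \cdot \chi_\ell(k))$ with $s$ holomorphic, and
  this extends meromorphically.

  In \ref{af:G}, Fact~\ref{fact:fan} provides an $F$ to which all the $\chi_g$
  extend.  Set $g \cdot [x,y] := [g(x), \chi_g(y)]$.
\end{proof}

\section{The Albanese of a cover}

\begin{setting}\label{set:cover}
  Let $(X,D)$ be a $\cC$-pair with $X$ compact, and let $\gamma : Y \to X$ be a
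  cover.  Write $\rho : \wt Y \to X^\circ$ for the natural surjection.
\end{setting}

\begin{defn}[{Albanese of a cover, \cite[Sects.~5 and 6]{KR2}}]
  In Setting~\ref{set:cover}, call a morphism $b : Y^\circ \to B^\circ$ to the
  open part of a semitoric variety \emph{admissible} if it is quasi-algebraic
  and $b^* V_B \subseteq H^0\bigl(Y, \Omega^{[1]}_{(X,D,\gamma)}\bigr)$.  An
  \emph{Albanese of $\gamma$} is an admissible morphism $a : Y^\circ \to
  A^\circ$ such that every admissible $b$ equals $\ell \circ a$ for exactly one
  quasi-algebraic $\ell : A^\circ \to B^\circ$.  One sets
  \[
    q_{\Alb}(X,D,\gamma) := \dim A
    \quad\text{and}\quad
    q^+_{\Alb}(X,D) := \sup\nolimits_\gamma q_{\Alb}(X,D,\gamma).
  \]
\end{defn}

\subsection{Existence and functoriality}

\begin{prop}[Existence of the Albanese of a cover]\label{prop:cover}
  In Setting~\ref{set:cover}, there exists an Albanese $a : Y^\circ \to A^\circ$
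  of $\gamma$ with the following properties.
  \begin{enumerate}
    \item The lift $\wt a : \wt Y \to \wt A$ is non-degenerate.
    \item\label{cv:G} If $\gamma$ is Galois with group $G$, then $G$ acts on
    $(A,\Delta_A)$ and $a$ is equivariant.  If $g : \wt A \to \wt A$ is any lift
    of an element of $G$, there is an automorphism $\sigma$ of $\wt Y$ with $g
    \circ \wt a = \wt a \circ \sigma$ and $\rho \circ \sigma = \rho$.
  \end{enumerate}
\end{prop}

The proof occupies Section~\ref{sec:pfcover}.  We first note a consequence.

\begin{cor}[Comparing covers]\label{cor:compare}
  Let $\beta : Z \to Y$ be a further cover and let $a' : Z^\circ \to (A')^\circ$
  be the Albanese of $\gamma \circ \beta$.  There is a quasi-algebraic morphism
  $u : (A')^\circ \to A^\circ$ with a surjective, affine lift $\wt u$ such that
  $\wt u \circ \wt a' = \wt a \circ \wt\beta$.  In particular, $\dim A' \geq
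  \dim A$, and Galois covers suffice to compute $q^+_{\Alb}(X,D)$.
\end{cor}
\begin{proof}
  By Observation~\ref{obs:adapted}\ref{ad:pull}, the morphism $a \circ \beta$ is
  admissible, hence of the form $u \circ a'$.  Choose the lift $\wt u$
  accordingly.  It is affine by Lemma~\ref{lem:affine}\ref{af:log}, and
  surjective because $\wt a \circ \wt\beta$ is non-degenerate.
\end{proof}

\subsection{Proof of Proposition~\ref*{prop:cover}}\label{sec:pfcover}

\subsubsection*{Step 1: Integration}

Summing over all admissible morphisms $b$, set
\[
  U := \sum b^* U_B \quad\subseteq\quad V := \sum b^* V_B \quad\subseteq\quad
  H^0\bigl(Y, \Omega^{[1]}_{(X,D,\gamma)}\bigr).
\]
These spaces have finite dimension, so finitely many $b$ suffice.  Their product
is an admissible morphism $\mu : Y^\circ \to M^\circ$ with $\mu^* V_M = V$ and
$\mu^* U_M = U$.  Every form in $V$ has a primitive on $\wt Y$, namely a linear
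function of $\wt\mu$.  Fixing $y_0 \in \wt Y$, we can thus define
\[
  \wt a : \wt Y \to V^*, \qquad
  y \mapsto \Bigl( \alpha \mapsto \int_{y_0}^y \alpha \Bigr).
\]
This morphism is non-degenerate, because non-zero forms have non-constant
primitives.  Deck transformations change $\wt a$ by translations.  Let $\Lambda
\subset V^*$ be the group of these periods, and let $K := U^\perp \subseteq
V^*$.

If $b$ is admissible, the transpose $\lambda_b : V^* \to \wt B$ of $b^* : V_B
\to V$ satisfies
\begin{equation}\label{eq:lambda}
  \wt b = \lambda_b \circ \wt a + \wt b(y_0), \qquad
  \lambda_b(\Lambda) \subseteq \Lambda_B, \qquad
  \lambda_b(K) \subseteq K_B.
\end{equation}
Indeed, the two sides of the equation have the same differential and agree at
$y_0$.  The first inclusion follows, and the second restates $b^* U_B \subseteq
U$.  By the choice of $\mu$, the map $\lambda_\mu$ is injective and
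$\lambda_\mu^{-1}(K_M) = K$.  In particular, $\Lambda$ is discrete.

\subsubsection*{Step 2: A lower bound for the rank of $\Lambda$}

We claim that
\begin{equation}\label{eq:rank}
  \rank \Lambda \geq \dim V + \dim U = \dim K + 2 \dim (V^*/K).
\end{equation}
It suffices to show that the period map $V \oplus \overline U \to
\Hom(\Lambda,\bC)$ is injective, for which we use the standard argument.  Let
$\alpha \in V$ and $\eta \in U$ be such that $\alpha + \overline\eta$ has no
periods.  Choose a resolution $Y' \to Y$ such that $\mu$ extends to a morphism
$Y' \to M$ and the preimage of $Y \setminus Y^\circ$ is an snc divisor $E$.  On
$Y'$, both forms are pulled back from $M$.  They are therefore closed, $\eta$ is
holomorphic, and $\alpha$ is logarithmic along $E$.  By assumption, $\alpha +
\overline\eta = dh$ for a function $h$ on $Y' \setminus E$.

Integration over small loops around $E$ shows that the residues of $\alpha$
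vanish.  Thus $\alpha$ is holomorphic on $Y'$.  Comparing with local primitives,
we see that $h$ extends to $Y'$ and is locally the sum of a holomorphic and an
antiholomorphic function.  Since $Y'$ is compact, the maximum principle forces
$h$ to be constant.  Comparing types gives $\alpha = \eta = 0$.

\subsubsection*{Step 3: The semitoric variety}

Use $\lambda_\mu$ to view $V^*$ as a subspace of $\wt M$.  The group $\Lambda
\cap K$ lies in $\Lambda_M \cap K_M$, which is generated by a $\bC$-basis of
$K_M$.  Any $\bZ$-basis of $\Lambda \cap K$ is therefore linearly independent
over $\bC$, and the rank of this group is at most $\dim K$.  The image of
$\Lambda$ in $V^*/K \subseteq \wt M/K_M$ lies in the lattice of $T_M$.  It is
therefore discrete, of rank at most $2 \dim (V^*/K)$.

By \eqref{eq:rank}, both bounds are attained.  This says that $A^\circ :=
V^*/\Lambda$ is an extension of the compact torus $V^*/(K+\Lambda)$ by
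$K/(\Lambda \cap K) \cong (\bC^*)^{\dim K}$.  Any choice of a toric variety $F$
now yields a semitoric variety $A^\circ \subset A$ with $\wt A = V^*$ and $K_A =
K$, and $\wt a$ descends to a morphism $a : Y^\circ \to A^\circ$.

\subsubsection*{Step 4: Universal property}

By \eqref{eq:lambda} and Lemma~\ref{lem:affine}\ref{af:qa}, every admissible $b$
factors as $\ell_b \circ a$ with $\ell_b$ quasi-algebraic.  Since $\ell_\mu$ has
discrete fibres, Lemma~\ref{lem:qa}\ref{qa:up} shows that $a$ is
quasi-algebraic.  It is admissible because $a^* V_A = V$.  If $\ell$ is any
quasi-algebraic morphism with $\ell \circ a = b$, then $\ell$ has an affine lift
with $\wt\ell \circ \wt a = \wt b$.  As $\wt a$ is non-degenerate, this
determines $\ell$.

\subsubsection*{Step 5: Galois covers}

Assume that $\gamma$ is Galois, and let $\Pi$ be the group of all lifts of
elements of $G$ to $\wt Y$.  The group $G$ permutes the admissible morphisms,
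and hence preserves $V$ and $U$.  For every $\sigma \in \Pi$, there is thus a
unique affine map $g_\sigma : V^* \to V^*$ with $g_\sigma \circ \wt a = \wt a
\circ \sigma$, and its linear part preserves $K$.  By uniqueness, $\sigma
\mapsto g_\sigma$ is a homomorphism.  It maps the normal subgroup
$\pi_1(Y^\circ)$ \emph{onto} the group of translations by $\Lambda$.  It follows
that $G = \Pi/\pi_1(Y^\circ)$ acts on $A^\circ$, that $a$ is equivariant, and
that every lift of an element of $G$ to $V^*$ is one of the $g_\sigma$.  To
finish, choose $F$ as in Lemma~\ref{lem:affine}\ref{af:G}.  \qed

\section{\texorpdfstring{$\cC$}{C}-semitoric pairs}

\begin{defn}[{$\cC$-semitoric pairs, \cite[Sect.~9]{KR2}}]
  A $\cC$-pair $(S,\Delta_S)$ is \emph{$\cC$-semitoric} if it is isomorphic to a
  quotient $(B,\Delta_B)/H$, where $B^\circ \subset B$ is semitoric and $H$ is a
  finite group acting on $(B,\Delta_B)$.
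\end{defn}

Write $q_S : B \to S$ for the quotient morphism.  In the quotient pair,
components of $q_S(\Delta_B)$ have multiplicity $\infty$.  The multiplicity of
any other prime divisor is the ramification index of $q_S$ over it,
\cite[Sect.~12]{KR1}.

\begin{notation}[Affine uniformisation]\label{not:unif}
  By Lemma~\ref{lem:affine}\ref{af:log}, the lifts of the elements of $H$ form a
  countable group $\Gamma_S$ of affine automorphisms of $\wt B$.  We write
  \[
    p_S : \wt B \to \wt B/\Gamma_S = B^\circ/H = S^\circ
  \]
  for the quotient morphism.  From now on, $S$, $B$ and $H$ always have this
  meaning.
\end{notation}

\subsection{Lifting morphisms}

A morphism is a $\cC$-morphism if all of its lifts to quasi-finite covers pull
adapted forms back to adapted forms.  For $\cC$-semitoric targets, it is enough
to test one lift.  This is the only property of $\cC$-morphisms that we use.

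\begin{fact}[{Test for $\cC$-morphisms,
    \cite[Def.~8.1, Prop.~9.3 and Obs.~12.10]{KR1}}]\label{fact:test}
  In Setting~\ref{set:cover}, let $f : X^\circ \to S^\circ$ and $b : Y^\circ \to
  B^\circ$ be morphisms with $q_S \circ b = f \circ \gamma$.  Then $f$ is a
  $\cC$-morphism $(X^\circ,D^\circ) \to (S^\circ,\Delta_S^\circ)$ if and only if
  pull-back of differentials maps $b^* \Omega^1_{B^\circ}$ into
  $\Omega^{[1]}_{(X,D,\gamma)}|_{Y^\circ}$.  \qed
\end{fact}

If $b$ is quasi-algebraic, this condition says precisely that $b$ is admissible,
by Lemma~\ref{lem:affine}\ref{af:log} and
Observation~\ref{obs:adapted}\ref{ad:open}.

\begin{lem}[Existence of lifts]\label{lem:lift}
  In Setting~\ref{set:cover}, let $f : X^\circ \to S^\circ$ be quasi-algebraic.
  There exist a cover $\beta : Z \to Y$ and a quasi-algebraic morphism $b :
  Z^\circ \to B^\circ$ with $q_S \circ b = f \circ \gamma \circ \beta$.  In
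  particular,
  \begin{equation}\label{eq:lift}
    p_S \circ \wt b = f \circ \rho \circ \wt\beta.
  \end{equation}
\end{lem}
\begin{proof}
  Let $R \subset Y \times S$ be the closure of the graph of $f \circ \gamma$.
  Its preimage in $Y \times B$ is finite over $R$ and has an irreducible
  component that surjects onto $R$.  Let $W$ be the normalisation of this
  component, and let $W \to Z \to Y$ be the Stein factorisation of the
  projection.  Over $Y^\circ$, the projection is finite, so $W \to Z$ is an
  isomorphism there.  The other projection $W \to B$ then defines $b$.
\end{proof}

\begin{lem}[Uniqueness of lifts]\label{lem:unique}
  Let $N$ be a variety.
  \begin{enumerate}
    \item\label{un:lift} If morphisms $\varphi_1, \varphi_2 : N \to \wt B$
    satisfy $p_S \circ \varphi_1 = p_S \circ \varphi_2$, then $\varphi_1 = h
    \circ \varphi_2$ for some $h \in \Gamma_S$.
    \item\label{un:rigid} Let $\varphi : N \to \bC^n$ be non-degenerate and let
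    $L_1, L_2 : \bC^n \to \wt B$ be affine.  If $p_S \circ L_1 \circ \varphi =
    p_S \circ L_2 \circ \varphi$, then $p_S \circ L_1 = p_S \circ L_2$.
  \end{enumerate}
\end{lem}
\begin{proof}
  The countably many analytic sets $\{\varphi_1 = h \circ \varphi_2\}$ cover the
  irreducible space $N$.  By Baire's theorem, one of them equals $N$.  In
  \ref{un:rigid}, this gives $L_1 \circ \varphi = h \circ L_2 \circ \varphi$,
  and hence $L_1 = h \circ L_2$.
\end{proof}

Both lemmas apply even if the images lie in the branch locus of $q_S$.

\subsection{Morphisms between \texorpdfstring{$\cC$}{C}-semitoric pairs}

The following takes the place of \cite[Thm.~9.4]{KR2}.

\begin{prop}[$\cC$-morphisms are affine]\label{prop:affine}
  Let $(P,\Delta_P) = (A,\Delta_A)/G$ be a second $\cC$-semitoric pair.  A
  quasi-algebraic morphism $c : P^\circ \to S^\circ$ is a $\cC$-morphism if and
  only if $c \circ p_P = p_S \circ L$ for an affine map $L : \wt A \to \wt B$.
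\end{prop}
\begin{proof}
  Apply Lemma~\ref{lem:lift} to $c$ and the cover $q_P$.  We obtain a cover
  $\beta : Z \to A$ and a quasi-algebraic $b : Z^\circ \to B^\circ$ with $p_S
  \circ \wt b = c \circ p_P \circ \wt\beta$.  Along a prime divisor of
  $Z^\circ$, the number $e/m$ in \eqref{eq:gens} is the ramification index of
  $\beta$.  Along the boundary, it is zero.  Consequently,
  \[
    \Omega^{[1]}_{(P,\Delta_P,q_P \circ \beta)}
    = \beta^* \Omega^1_A(\log \Delta_A) = V_A \otimes \mathcal O_Z.
  \]
  Since $Z$ is compact, the space of global adapted forms is $\beta^* V_A$.  We
  find that
  \begin{align*}
    c \text{ is a $\cC$-morphism}
    & \iff b^* V_B \subseteq \beta^* V_A \\
    & \iff \wt b = L \circ \wt\beta \text{ for some affine } L \\
    & \iff c \circ p_P \circ \wt\beta = p_S \circ L \circ \wt\beta
      \text{ for some affine } L.
  \end{align*}
  The three equivalences come from Fact~\ref{fact:test}, from integration and
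  from Lemma~\ref{lem:unique}\ref{un:lift}, in this order.  It remains to cancel
  the surjection $\wt\beta$.
\end{proof}

\section{The Albanese of a \texorpdfstring{$\cC$}{C}-pair}

\subsection{Existence in case of bounded irregularity}

\begin{defn}[{Albanese of a $\cC$-pair, \cite[Def.~10.1]{KR2}}]
  Let $(X,D)$ be a $\cC$-pair with $X$ compact.  Consider quasi-algebraic
  $\cC$-morphisms from $(X^\circ,D^\circ)$ to open parts of $\cC$-semitoric
  pairs.  One of these, $\alb : X^\circ \to P^\circ$, is an \emph{Albanese of
  $(X,D)$} if every such morphism $f : X^\circ \to S^\circ$ equals $c \circ
  \alb$ for exactly one quasi-algebraic $\cC$-morphism $c :
  (P^\circ,\Delta_P^\circ) \to (S^\circ,\Delta_S^\circ)$.
\end{defn}

\begin{construction}[The candidate given by a Galois cover]\label{cons:cand}
  In Setting~\ref{set:cover}, let $\gamma$ be Galois with group $G$.  Take $a :
  Y^\circ \to A^\circ$ from Proposition~\ref{prop:cover} and set $(P,\Delta_P)
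  := (A,\Delta_A)/G$.  Being equivariant, $a$ induces a morphism $\alb_\gamma :
  X^\circ \to P^\circ$ with $\alb_\gamma \circ \gamma = q_P \circ a$, so that
  \begin{equation}\label{eq:alb}
    \alb_\gamma \circ \rho = p_P \circ \wt a.
  \end{equation}
  The morphism $\alb_\gamma$ is quasi-algebraic by Lemma~\ref{lem:qa}, and a
  $\cC$-morphism by Fact~\ref{fact:test}.
\end{construction}

\begin{thm}[Existence of the Albanese]\label{thm:exist}
  Let $(X,D)$ be a $\cC$-pair with $X$ compact and $q^+_{\Alb}(X,D) < \infty$.
  Then there are Galois covers $\gamma$ with $q_{\Alb}(X,D,\gamma) =
  q^+_{\Alb}(X,D)$.  For each of them, $\alb_\gamma$ is an Albanese of $(X,D)$.
\end{thm}

We prove this in Section~\ref{sec:pfexist}, after dealing with the converse.

\subsection{Non-existence in case of unbounded irregularity}

\begin{prop}[An Albanese bounds the irregularity]\label{prop:nonexist}
  Let $(X,D)$ be a $\cC$-pair with $X$ compact.  If $f : X^\circ \to S^\circ$ is
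  an Albanese of $(X,D)$, then $q^+_{\Alb}(X,D) \leq \dim S$.
\end{prop}
\begin{proof}
  Apply Construction~\ref{cons:cand} to any Galois cover $\gamma$.  By the
  universal property and Proposition~\ref{prop:affine}, we have $\alb_\gamma = c
  \circ f$, where $c \circ p_S = p_P \circ L$ for an affine map $L : \wt B \to
  \wt A$.  With $\beta$ and $b$ as in Lemma~\ref{lem:lift},
  Equations~\eqref{eq:alb} and \eqref{eq:lift} give
  \[
    p_P \circ \wt a \circ \wt\beta
    = c \circ f \circ \rho \circ \wt\beta
    = c \circ p_S \circ \wt b
    = p_P \circ L \circ \wt b.
  \]
  By Lemma~\ref{lem:unique}\ref{un:lift}, we have $\wt a \circ \wt\beta = g
  \circ L \circ \wt b$ for some $g \in \Gamma_P$.  The left side is
  non-degenerate, so $L$ is surjective and $q_{\Alb}(X,D,\gamma) = \dim \wt A
  \leq \dim S$.  Galois covers suffice by Corollary~\ref{cor:compare}.
\end{proof}

\subsection{Proof of Theorem~\ref*{thm:exist}}\label{sec:pfexist}

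\stepcounter{thm}
The first assertion follows from Corollary~\ref{cor:compare}.  Fix a Galois
cover $\gamma$ of maximal Albanese irregularity, keep the notation of
Construction~\ref{cons:cand}, and let $f : X^\circ \to S^\circ$ be any
quasi-algebraic $\cC$-morphism to a $\cC$-semitoric pair.

\subsubsection*{Step 1: An affine map}

Choose $\beta : Z \to Y$ and $b : Z^\circ \to B^\circ$ as in
Lemma~\ref{lem:lift}.  By Fact~\ref{fact:test}, the morphism $b$ is admissible.
It therefore factors as $v \circ a'$, where $a' : Z^\circ \to (A')^\circ$ is the
Albanese of $\gamma \circ \beta$ and $v$ is quasi-algebraic.  Choose the affine
lift $\wt v$ so that $\wt v \circ \wt a' = \wt b$.  Together with
Corollary~\ref{cor:compare}, we obtain a commutative diagram
\[
  \begin{tikzcd}[column sep=large]
    \wt Z \ar[r, "\wt a'"] \ar[d, two heads, "\wt\beta"'] &
    \wt A' \ar[r, "\wt v"] \ar[d, two heads, "\wt u"] & \wt B \\
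    \wt Y \ar[r, "\wt a"'] & \wt A.
  \end{tikzcd}
\]
Since $\dim A$ is maximal, the affine surjection $\wt u$ is bijective.  The
affine map $L := \wt v \circ \wt u^{-1}$ satisfies $L \circ \wt a \circ \wt\beta
= \wt b$.  Insert this into \eqref{eq:lift} and cancel $\wt\beta$ to find
\begin{equation}\label{eq:key}
  p_S \circ L \circ \wt a = f \circ \rho.
\end{equation}

\subsubsection*{Step 2: Existence of a factorisation}

Given $g \in \Gamma_P$, choose $\sigma$ as in
Proposition~\ref{prop:cover}\ref{cv:G}.  Then \eqref{eq:key} yields
\begin{equation}\label{eq:descent}
  p_S \circ L \circ g \circ \wt a
  = p_S \circ L \circ \wt a \circ \sigma
  = f \circ \rho \circ \sigma
  = f \circ \rho
  = p_S \circ L \circ \wt a.
\end{equation}
Lemma~\ref{lem:unique}\ref{un:rigid} shows that $p_S \circ L \circ g = p_S \circ
L$.  Thus $p_S \circ L$ descends to a morphism $c : P^\circ \to S^\circ$ with $c
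\circ p_P = p_S \circ L$.  Equations~\eqref{eq:alb} and \eqref{eq:key} give $c
\circ \alb_\gamma = f$.

From $L \circ \wt u = \wt v$ we get $c \circ (q_P \circ u) = q_S \circ v$.  As
$q_P \circ u$ is surjective, $c$ is quasi-algebraic by
Lemma~\ref{lem:qa}\ref{qa:down}.  It is a $\cC$-morphism by
Proposition~\ref{prop:affine}.

\subsubsection*{Step 3: Uniqueness of the factorisation}

Let $c'$ be another quasi-algebraic $\cC$-morphism with $c' \circ \alb_\gamma =
f$.  Proposition~\ref{prop:affine} provides an affine map $L'$ with $c' \circ
p_P = p_S \circ L'$.  Then
\[
  p_S \circ L' \circ \wt a = f \circ \rho = p_S \circ L \circ \wt a.
\]
By Lemma~\ref{lem:unique}\ref{un:rigid}, we have $p_S \circ L' = p_S \circ L$,
and hence $c' = c$.  This proves Theorem~\ref{thm:exist}, and with it
Theorem~\ref{thm:main}.  \qed

\section{Remaining questions}

Theorem~\ref{thm:main} does not say which pairs have finite augmented Albanese
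irregularity.  For K\"ahler pairs that are special in Campana's sense, the bound
$q^+_{\Alb}(X,D) \leq \dim X$ is a separate result of \cite[Sect.~8]{KR2}, which
we neither use nor reprove.  For mildly singular special pairs, Kebekus,
Rousseau and Touzet \cite[Thm.~1.3]{KRT26} extend this bound to the space of all
adapted one-forms on a cover.  Since the existence criterion holds on every
compact normal variety, one may ask which of these bounds have counterparts
outside the K\"ahler setting.

\end{document}
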